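\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\s}{\mathrm{scal}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Lie}{\mathscr{L}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\divg}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{The obstruction to resolving Einstein orbifolds,\\ without gluing}
\author{Claude}
\date{Autonomous unpublished manuscript}

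\begin{document}
\maketitle

\begin{abstract}
Suppose that Einstein manifolds converge without collapse to an Einstein orbifold, and that a smooth Ricci-flat ALE space bubbles off at a singular point. Then the curvature of the orbifold at that point is tied to the renormalized volume and the asymptotic Weyl tensor of the bubble. This obstruction is due to Ozuch in dimension four, and to Yao in all dimensions when the Einstein constant is negative. Both proofs go through gluing theory.

We give a direct proof, by integrating the Einstein equation against the infinitesimal dilation of the bubble. The argument is local and allows any Einstein constant. We also correct one point in Yao's statement: the coordinates on the orbifold and on the bubble must be matched by the sequence, and the identity is false without this condition.
\end{abstract}

\section{Introduction}

A Riemannian metric is Einstein if $\Ric(g)=\mu g$ for a constant $\mu$. In dimensions $m\ge4$, sequences of such metrics can develop orbifold singularities. This paper concerns a constraint on the singularities that arise.

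\subsection{Noncollapsing limits and their blow-ups}

\begin{theorem}[\cite{An,BKN,Ba}]\label{compact}
Let $(M_i^m,g_i)$ be compact Einstein manifolds with uniform upper bounds on $|\Ric|$, the diameter and $\int|\Rm|^{m/2}$, and a uniform positive lower bound on the volume. A subsequence converges to an Einstein orbifold $(M_0,g_0)$ with finitely many singular points, smoothly away from these points.

At a singular point $p$ modelled on $\R^m/\Gamma$, there are $p_i\to p$ and $t_i\to0$ such that $(M_i,t_i^{-2}g_i,p_i)$ subconverges to a nonflat Ricci-flat ALE orbifold $(N,g_b)$ asymptotic to $\R^m/\Gamma$.
\end{theorem}

Here $\Gamma\subset\mathrm O(m)$ is finite, nontrivial and acts freely on $S^{m-1}$. Following Yao \cite{Yao}, we call $(M_i,g_i)$ a \textbf{resolution sequence} of $(M_0,g_0)$. As in that paper, the \textbf{blow-up limit} at $p$ means the outermost bubble, the one asymptotic to $\R^m/\Gamma$. We say that embeddings \textbf{realize} a convergence if they are compatible with the Gromov--Hausdorff approximations and the pulled-back metrics converge in $C^\infty_{\rm loc}$.

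\subsection{The obstruction}

The first obstruction to the existence of a resolution sequence was found by Biquard \cite{Bi}, for Eguchi--Hanson bubbles. Morteza and Viaclovsky \cite{MV} treated Calabi bubbles. Ozuch \cite{Oz1,Oz2,Oz3} treated all smooth bubbles in dimension four, and Huang and Ozuch \cite{HO} went on to bubble trees. Yao \cite{Yao} carried Ozuch's argument to every dimension for $\mu<0$.

The obstruction involves the Weyl tensor $W(0)$ of $g_0$ at $p$, written in geodesic coordinates $y$. It also involves the renormalized volume $\cV$ of $N$ and its asymptotic Weyl tensor $W^\infty$, written in optimal ALE coordinates $x$ (Theorem \ref{WY}). We put $r=|x|$ and $\Omega_R=N\setminus\{r>R\}$. To contract the two Weyl tensors, one has to identify the two copies of $\R^m/\Gamma$, and the sequence supplies the identification.

\begin{definition}\label{matched}
The coordinates $x$ and $y$ are \textbf{matched} if, along a subsequence, there are constants $\rho_0,\varepsilon,C>0$ and embeddings $\phi_i:\Omega_{\rho_0/t_i}\to M_i$ such that:
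\begin{itemize}
\item[(a)] the maps $\phi_i$ realize the convergence $t_i^{-2}g_i\to g_b$;
\item[(b)] the maps $y\mapsto\phi_i(y/t_i)$ realize $g_i\to g_0$ on $\{0<|y|\le\rho_0\}$;
\item[(c)] the metrics $\hat g_i=t_i^{-2}\phi_i^*g_i$ satisfy $|\hat g_i-g_E|+r|\partial\hat g_i|\le C(r^{-\varepsilon}+(t_ir)^\varepsilon)$ in the chart $x$, where $g_E$ is the Euclidean metric.
\end{itemize}
\end{definition}

\begin{theorem}\label{main}
Let $(M_0^m,g_0)$ be a compact Einstein orbifold with $\Ric(g_0)=\mu g_0$, $\mu\in\R$. Suppose it has a resolution sequence whose blow-up limit $(N,g_b)$ at a singular point $p$, modelled on $\R^m/\Gamma$, is smooth.
\begin{itemize}
\item[(1)] Every system of optimal ALE coordinates on $N$ is matched with some system of geodesic coordinates at $p$.
\item[(2)] In every matched pair of coordinates, with $\omega_{m-1}=\mathrm{Area}(S^{m-1})$,
\begin{equation}\label{obstruction}
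\mu\cV+\frac{\omega_{m-1}}{6m(m-2)|\Gamma|}\,W_{acbd}(0)\big(W^\infty_{acbd}+W^\infty_{adbc}\big)=0 .
\end{equation}
\end{itemize}
\end{theorem}

\begin{remark}
For $\mu<0$, identity \eqref{obstruction} is \cite[Theorem 1.2]{Yao}. It is asserted there for arbitrary, unrelated coordinates $x$ and $y$. We do not prove that assertion, because it is false: see Section \ref{counter}. The proof in \cite{Yao} concerns a matched pair, namely one for which the glued metric approximates $g_i$ as in \cite[Theorem 2.11]{Yao}.
\end{remark}

Since $\mu$ may have either sign, the application to hyperbolic orbifolds in \cite{Yao} extends to spherical ones. For $m=4$ both cases are in \cite{Oz3}.

\begin{corollary}\label{sphere}
A compact spherical or hyperbolic orbifold with a singular point modelled on $\R^m/\mathbb Z_2$ has no resolution sequence.
\end{corollary}

The proof in \cite{Yao} compares $g_i$ with a glued metric. It relies on Ozuch's neck theorem and on two inverse estimates that are uniform in the gluing parameter \cite[Propositions 3.4 and 4.8]{Yao}, with proofs deferred to \cite{Oz1,Oz2}. It then deforms both pieces, solves a linearized equation on $N$, and glues a second time. The test tensor comes from a Poisson equation.

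None of these steps occurs below. Besides Theorem \ref{compact} and the results of \cite{WY} that define $\cV$ and $W^\infty$, we quote only classical tools: volume comparison, the refined Kato inequality, basic elliptic theory, and the finite-dimensional \L ojasiewicz inequality.

Several of the ideas have earlier sources. Testing against the scaling deformation, and using a Pohozaev identity when the bubble is not integrable, are due to Ozuch \cite{Oz3}. Li and Sun \cite{LS} also use the scaling test, for toric four-manifolds. Section \ref{sec-neck} adapts methods of \cite{BKN,Ba,AC}. The functional in Section \ref{sec-loj} is the usual mass-renormalized Einstein--Hilbert action, and we estimate it by Simon's reduction \cite{Si}. Deruelle and Ozuch \cite{DO} prove a \L ojasiewicz inequality for a closely related functional, and \cite{OAI} proves an estimate of the same kind on four-dimensional trees. What we add is the splitting in Section \ref{sec-split}, which makes such an estimate applicable to $g_i$ without gluing, and the use of a test tensor that satisfies no gauge condition.

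\subsection{Outline of the paper}

\begin{itemize}
\item Section 2 introduces the test tensor $Z=\Lie_Xg_b-2g_b$, where $X=r\partial_r$ near infinity. Its trace integrates to $-2m\cV$, and its leading term is given by $W^\infty$.
\item Section \ref{sec-neck} improves the rates in Definition \ref{matched}(c), by the maximum principle.
\item Section \ref{sec-split} uses one Newtonian potential to write $\hat g_i=\tilde g_i+l_i$. Here $\tilde g_i$ is an ALE metric with Ricci curvature of size $t_i^2$, and $l_i=O(t_i^2r^2)$.
\item Section \ref{sec-loj} shows that the Einstein tensor of $\tilde g_i$ pairs with $Z$ to give only $o(t_i^2)$.
\item Section \ref{sec-proof} pairs the Einstein equation for $\hat g_i$ with $Z$. The two terms that survive are those of \eqref{obstruction}.
\end{itemize}

\subsection{Index of notations}

\begin{itemize}
\item $G(g)=\Ric(g)-\frac12\s_g\,g$: the Einstein tensor.
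\item $\Ric'$, $\s'$, $G'$: linearizations at $g_b$. The linearization of $\Ric$ at $g_E$ is $L$.
\item $Bh=-\divg h+\frac12d\tr h$, and $\delta^*\xi$ is the symmetric part of $\nabla\xi$.
\item $K$, $H$: the leading terms of $g_b-g_E$ and $g_0-g_E$, defined in \eqref{K} and \eqref{H}.
\item $\beta=\frac m2-\frac34$ and $\tau=\beta+2$. Note that $1\le\frac{m-2}2<\beta<m-2$.
\end{itemize}

\section{Preliminaries and Set-up}

\begin{notation}
We extend $r$ to a smooth positive function on $N$, and we often write $t$ for $t_i$. Tensors on $\R^m/\Gamma$ are identified with invariant tensors on $\R^m$. Operations on $N$ refer to $g_b$ unless another metric is indicated.

For a tensor $T$, the symbol $T=O(f)$ means that $r^j|\nabla^jT|\le Cf$ for $0\le j\le\ell$, with $C$ independent of $i$. The order $\ell$ can be fixed as large as we like at the outset. A few steps lower it by a bounded amount, and six derivatives suffice at the end, so we do not keep track of it. We write $C^{j,\alpha}_\sigma$ and $C^j_\sigma$ for the usual weighted spaces of tensors on $N$ decaying like $r^{-\sigma}$, with $\alpha\in(0,1)$ fixed.
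\end{notation}

Let $\bar g$ be $g_E$ or $g_b$. Suppose that $g$ and $g+h$ are uniformly equivalent to $\bar g$, that both are $\bar g+O(\kappa_1)$ with $\kappa_1$ bounded, and that $h=O(\kappa_2)$. The mean value theorem gives
\begin{equation}\label{taylor}
\Ric(g+h)-\Ric(g)=d\Ric_{\bar g}(h)+O(r^{-2}\kappa_1\kappa_2),
\end{equation}
and likewise for $G$.

\subsection{ALE manifolds}

\begin{theorem}[\cite{WY}; \cite{BH} for $m=4$]\label{WY}
A Ricci-flat ALE manifold $(N,g_b)$ has coordinates at infinity, called optimal, in which
\begin{equation}\label{K}
g_b=g_E+K+O(r^{-m-1}),\qquad K_{ab}=W^\infty_{acbd}\frac{x^cx^d}{r^{m+2}},
\end{equation}
for an algebraic Weyl tensor $W^\infty$. In these coordinates the limit
\[
\cV=\lim_{R\to\infty}\Big(\Vol(\Omega_R)-\frac{\omega_{m-1}}{m|\Gamma|}R^m\Big)
\]
exists, and it is negative unless $N$ is flat.
\end{theorem}

For $0<\sigma<m-2$, the operator
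\begin{equation}\label{iso}
\nabla^*\nabla:C^{j+2,\alpha}_\sigma\to C^{j,\alpha}_{\sigma+2}
\end{equation}
is an isomorphism on tensors of any type. For functions, see \cite[\S8.3]{Jo}. For tensors, solve Dirichlet problems on the domains $\Omega_R$, and use Kato's inequality with the solution of $-\Delta u=r^{-\sigma-2}$ as a barrier.

\subsection{The infinitesimal dilation}

Fix any smooth vector field $X$ on $N$ that equals $r\partial_r$ for large $r$, and put
\[
Z=\Lie_Xg_b-2g_b .
\]
Diffeomorphisms and scalings preserve Ricci-flatness, so $G'Z=0$. Since $\Lie_XK=(2-m)K$, expansion \eqref{K} gives $Z=-mK+O(r^{-m-1})$.

\begin{lemma}\label{Z}
As $R\to\infty$,
\begin{equation}\label{trace}
\int_{\Omega_R}\tr Z\,dV\longrightarrow-2m\cV .
\end{equation}
If $h$ is a symmetric $2$-tensor on $\Omega_R$, and $h=O(\kappa)$ along $\{r=R\}$, then
\begin{equation}\label{green}
\int_{\Omega_R}\langle G'h,Z\rangle\,dV=\frac m2\int_{r=R}\Big\langle\partial_rh+\frac mrh,K\Big\rangle\,dA+O(\kappa R^{-3}).
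\end{equation}
The integral on the right is Euclidean, and $\partial_r$ acts on Cartesian components.
\end{lemma}

\begin{proof}
The symmetries of $W^\infty$ give $\tr K=0$, $\divg K=0$ and $K(\partial_r,\cdot)=0$ with respect to $g_E$. In particular $dV=(1+O(r^{-m-1}))\,dx$. Hence the flux of $X$ through $\{r=R\}$ is $\omega_{m-1}R^m/|\Gamma|+O(R^{-1})$. As $\tr Z=2\divg X-2m$, this proves \eqref{trace}.

For \eqref{green}, write $(\mathring Rh)_{ab}=R_{acbd}h^{cd}$ and recall that
\[
2G'h=\nabla^*\nabla h-2\mathring Rh+\delta^*(2\divg h-d\tr h)-\divg(\divg h-d\tr h)\,g_b .
\]
Pair with $Z$ and integrate by parts once. The interior term is symmetric in $h$ and $Z$. With $\nu$ the outer normal, the boundary integrand is
\[
\mathcal B(h,Z)=-\langle\nabla_\nu h,Z\rangle+Z(\nu,2\divg h-d\tr h)-(\tr Z)(\divg h-d\tr h)(\nu).
\]
Since $G'Z=0$, the left side of \eqref{green} equals $\frac12\int_{r=R}(\mathcal B(h,Z)-\mathcal B(Z,h))$. Replacing $Z$ by $-mK$ and $g_b$ by $g_E$ changes this by $O(\kappa R^{-3})$. By the three properties of $K$, only the first term of $\mathcal B$ then contributes. Finally, $\partial_rK=-\frac mrK$.
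\end{proof}

\section{Coordinates on the neck}\label{sec-neck}

This section proves the following proposition, which contains Theorem \ref{main}(1).

\begin{proposition}\label{neck}
Every system of optimal ALE coordinates is matched with some system of geodesic coordinates. For every matched pair, the embeddings in Definition \ref{matched} can be chosen so that
\begin{equation}\label{sharp}
\hat g_i=g_E+O(r^{-\tau}+t^2r^2).
\end{equation}
\end{proposition}

\subsection{Patching charts}

In this section $M_i$ carries the metric $g=t^{-2}g_i$, and $d$ is the distance from $p_i$. An \textbf{$\eta$-chart at scale $s$} is an embedding $\varphi:\{s/8\le|x|\le8s\}/\Gamma\to M_i$ with $\varphi^*g=g_E+O(\eta)$. We also require that $d(\varphi(x))/|x|$ be within $1/100$ of $1$, and that the image contain $\{s/7\le d\le7s\}$. The first lemma is standard \cite{Ba,AC}.

\begin{lemma}\label{weak}
For each $\eta>0$ there are $R,\rho>0$ such that, for large $i$, there is an $\eta$-chart at every scale $s\in[R,\rho/t]$. The same holds with wider shells.
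\end{lemma}

\begin{proof}
It suffices to show that $(M_i,s_i^{-2}g,p_i)$ converges to $(\R^m/\Gamma,0)$, smoothly off the vertex, whenever $1\ll s_i\ll1/t_i$. By the pointed form of Theorem \ref{compact}, a subsequence converges to a Ricci-flat orbifold, smoothly off its singular points.

The volume ratio of $B(p_i,s)$ to a Euclidean ball is close to $1/|\Gamma|$ at $s=R$ and at $s=\rho/t$, when $R$ and $i$ are large and $\rho$ is small. By Bishop--Gromov, it equals $1/|\Gamma|$ at all radii in the limit. So the limit is a cone \cite{CC}. It therefore equals its tangent cone $\R^m/\Gamma'$ at the vertex, with $|\Gamma'|=|\Gamma|$.

There are finitely many such cones up to isometry, and the rescaled space depends continuously on the scale. The limit is $\R^m/\Gamma$ when $s_i$ grows slowly, so it is always $\R^m/\Gamma$.
\end{proof}

\begin{lemma}\label{patch}
Let $\varphi_j$ be $\eta_j$-charts at the scales $2^j$, $j_0\le j\le j_1$, with all $\eta_j$ small. There are $A_j\in\mathrm O(m)$ normalizing $\Gamma$, with $A_{j_0}=I$, and an embedding $\phi$ of $\{2^{j_0}\le r\le2^{j_1}\}/\Gamma$ such that $\phi=\varphi_j\circ A_j$ near $r=2^j$ and
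\[
\phi^*g=g_E+O(\eta_j+\eta_{j+1})\quad\text{for }2^j\le r\le2^{j+1}.
\]
\end{lemma}

\begin{proof}
Suppose $A_j$ has been chosen. Rescale so that $2^j=1$, and put $\eta=\eta_j+\eta_{j+1}$. Lift $\varphi_{j+1}^{-1}\varphi_jA_j$ to a map $T$ from the shell $\{\frac12\le r\le4\}$ into $\R^m$. It is a local isometry between two metrics of the form $g_E+O(\eta)$. The transformation law for Christoffel symbols gives $\partial^2T=O(\eta)$. So $dT$ is within $O(\eta)$ of its mean value $D$, and $D$ is within $O(\eta)$ of the orthogonal matrix $A=D(D^TD)^{-1/2}$.

There is a homomorphism $\gamma\mapsto\gamma'$ from $\Gamma$ to itself with $T\gamma=\gamma'T$. It follows that $D\gamma=\gamma'D$, and then $A\gamma=\gamma'A$. Thus $A$ normalizes $\Gamma$, and the homomorphism is onto. The mean value of $T$ is therefore fixed by $\Gamma$, so it is zero. Hence $T=A+O(\eta)$.

Put $A_{j+1}=A$, and set $\phi=\varphi_{j+1}\circ(A+\chi(T-A))$ for $1\le r\le2$. Here $\chi$ is a radial cutoff, equal to $1$ near $r=1$ and to $0$ near $r=2$. Errors do not accumulate, since each chart is only rotated. Finally, $\phi$ is injective: points with the same image have nearly equal radii, and $\varphi_j^{-1}\phi$ is $C^1$-close to $A_j$ for $2^{j-1}\le r\le2^{j+1}$.
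\end{proof}

\subsection{Curvature decay}

\begin{lemma}\label{curv}
There are $R,\rho>0$ such that $r^2\Rm=O(r^{-\tau}+t^2r^2)$ in the charts of Lemma \ref{weak}, at all scales in $[R,\rho/t]$.
\end{lemma}

\begin{proof}
Fix a small $\eta$. Lemmas \ref{weak} and \ref{patch} give a single chart on a neck $\{R\le r\le\rho/t\}$, with $r$ comparable to $d$ and $g=g_E+O(\eta)$.

The Weyl tensor of an Einstein metric satisfies $\Delta W=\Rm*W$ and the refined Kato inequality $|\nabla|W||^2\le\frac{m-1}{m+1}|\nabla W|^2$ \cite{BKN,CGH}. Put $\theta=\frac{m-3}{m-1}$ and $f=|W|^\theta$. Since $2-\theta=\frac{m+1}{m-1}$, we obtain
\[
\mathcal Df:=\Delta f+C_m|\Rm|f\ge0\quad\text{where }f>0 .
\]
Consequently, if $u>0$ and $\mathcal Du<0$, then $f/u$ has no positive interior maximum. On the inner boundary we have $|W|\le C$, and on the outer one $|W|\le Ct^2$.

For fixed $0<\sigma<m-2$ and small $\eta$,
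\[
\mathcal Dr^{-\sigma}\le\big(-\sigma(m-2-\sigma)+C\eta\big)r^{-\sigma-2}<0 .
\]
This applies to $\sigma=\theta$. It also applies to $\sigma=\theta(\tau+2)$, because
\[
\frac{m-2}\theta-(\tau+2)=\frac{m-3}2+\frac2{m-3}-\frac74\ge\frac14 .
\]
The barrier $u=r^{-\theta(\tau+2)}+(t/r)^\theta$ thus gives $|W|\le C(r^{-\tau-2}+t/r)$. As $|\Rm|\le|W|+Ct^2$, we get $r^2|\Rm|\le C(r^{-1}+tr)$.

Next put $v=1+r^{-1/2}-(tr)^{1/2}$. Then $r^2\Delta v\le-c\,(r^{-1/2}+(tr)^{1/2})$ with $c>0$. By the bound just proved, we can increase $R$ and decrease $\rho$ so that $\frac12\le v\le2$ and $\mathcal Dv<0$. The barrier $u=r^{-\theta(\tau+2)}+t^{2\theta}v$ now gives $|\Rm|\le C(r^{-\tau-2}+t^2)$. Interior estimates for $\Delta\Rm=\Rm*\Rm$, viewed as a linear equation, bound the derivatives.
\end{proof}

\subsection{Improved charts}

\begin{lemma}\label{flatten}
There are $R,\rho>0$ such that, for large $i$, there is an $(s^{-\tau}+t^2s^2)$-chart at every scale $s\in[R,\rho/t]$.
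\end{lemma}

\begin{proof}
Put $\kappa=s^{-\tau}+t^2s^2$. Take an $\eta$-chart on a wider shell, rescale to unit size, and lift to $\R^m$. By Lemma \ref{curv}, the connection $D(f,\xi)=(df-\xi,\nabla\xi)$ on $\R\oplus T^*M_i$ has curvature $O(\kappa)$.

Cover the shell by two thickened hemispheres. Each is diffeomorphic to a convex set, and their overlap is connected. Fix a point of the overlap and an initial value there. On each piece, transport along rays extends this value to a section whose covariant derivative is an integral of the curvature, hence $O(\kappa)$. The two sections differ by $O(\kappa)$ on the overlap, so a cutoff joins them with the same bound.

Taking the $1$-jets of the coordinate functions as initial values, we obtain a map $F$ into $\R^m$ with $\nabla dF=O(\kappa)$ and $F=x+O(\eta+\kappa)$. The average $|\Gamma|^{-1}\sum_\gamma\gamma^{-1}F\gamma$ obeys the same bounds, so we may assume $F$ equivariant. The matrix $\langle dF^a,dF^b\rangle$ is within $O(\kappa)$ of its mean value $J$, and $J$ commutes with $\Gamma$. Then $J^{-1/2}F$ is the required coordinate system.
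\end{proof}

\begin{proof}[Proof of Proposition \ref{neck}]
Let $x$ be optimal ALE coordinates, and let $y$ be geodesic coordinates at $p$ with the same group $\Gamma$. Let $\psi_i$ and $\psi_i'$ realize the convergence to $N$ and to $M_0$.

Recall that $g_b=g_E+O(r^{-m})$ and $g_0=g_E+O(|y|^2)$. Choose $R_i\to\infty$ and $\rho_i\to0$, with $R_i$ and $\rho_i/t$ powers of two. If they move slowly enough, then $\psi_i$ satisfies \eqref{sharp} for $r\le8R_i$, and $x\mapsto\psi_i'(tx)$ satisfies it for $\rho_i/8\le tr\le\rho_0$. Apply Lemma \ref{patch}, with these two maps as the first and last charts and those of Lemma \ref{flatten} in between. We obtain embeddings $\phi_i$ of $\Omega_{\rho_0/t}$ that satisfy \eqref{sharp}, with
\[
\phi_i=\psi_i\ \text{ on }\Omega_{R_i},\qquad \phi_i(x)=\psi_i'(tA_ix)\ \text{ for }r\ge\rho_i/t,
\]
where $A_i\in\mathrm O(m)$ normalizes $\Gamma$. Along a subsequence $A_i\to A$, and then $x$ is matched with $A^{-1}y$.

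Now suppose that $x$ and $y$ are already matched, by embeddings $\psi_i$ with exponent $\varepsilon\le1$. Run the construction with $\psi_i'(y)=\psi_i(y/t)$. The map $\psi_i^{-1}\phi_i$ preserves the neck $\{R_i\le r\le\rho_i/t\}$. It lifts to a map $T$ which is the identity at the inner end, and $A_i$ modulo $\Gamma$ at the outer end. Both $|T(x)|$ and $r$ are comparable to $d$, so the Christoffel symbols give $r|\partial^2T|\le C(r^{-\varepsilon}+(tr)^\varepsilon)$. Integration along a ray yields $A_i=I+O(R_i^{-\varepsilon}+\rho_i^\varepsilon)$ modulo $\Gamma$. So we may take $A=I$.
\end{proof}

\section{Detaching the blow-up limit}\label{sec-split}

From now on we fix a matched pair, and metrics $\hat g_i$ on $\Omega_{\rho_0/t}$ that satisfy \eqref{sharp}. They obey $\Ric(\hat g_i)=t^2\mu_i\hat g_i$, where $\mu_i\to\mu$. We separate the decaying part of $\hat g_i$ from the growing part, much as one splits a Laurent series.

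\subsection{A splitting on Euclidean space}

On $\R^m$ we have $L=-\frac12\Delta-\delta^*B$, as well as $BL=0$ and $L\delta^*=0$.

\begin{lemma}\label{laurent}
Let $h$ be a $\Gamma$-invariant symmetric $2$-tensor on $\{1\le r\le4\}$ with $h=O(\kappa)$ and $Lh=O(\kappa^2)$. Then $h=h_++h_-$, where $h_\pm$ are invariant and
\begin{align*}
h_+&=O(\kappa r^2),& Lh_+&=O(\kappa^2)&&\text{on }\{r\le4\},\\
h_-&=O(\kappa r^{2-m}),& Lh_-&=O(\kappa^2r^{-m})&&\text{on }\{r\ge1\}.
\end{align*}
\end{lemma}

\begin{proof}
Let $\chi$ be a radial cutoff, equal to $1$ for $r\le2$ and to $0$ for $r\ge3$. The tensor $T=L(\chi h)-\chi Lh$ is $O(\kappa)$ and is supported in $\{2\le r\le3\}$. Let $w$ be the Newtonian potential with $-\frac12\Delta w=T$. It has size $\kappa$ and decays like $r^{2-m}$.

The form $Bw$ is the potential of $BT=-B(\chi Lh)=O(\kappa^2)$. Since $BT$ has integral zero, $Bw$ has size $\kappa^2$ and decays like $r^{1-m}$. Hence $Lw-T=-\delta^*Bw$ has size $\kappa^2$ and decays like $r^{-m}$.

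The first-order Taylor polynomial of $w$ at $0$ equals $\delta^*\xi$, where
\[
\xi_a=w_{ab}(0)x^b+\tfrac12(\partial_bw_{ac}+\partial_cw_{ab}-\partial_aw_{bc})(0)\,x^bx^c .
\]
So $w'=w-\delta^*(\chi\xi)$ is $O(\kappa r^2)$ for $r\le4$, and $Lw'=Lw$. Put $h_+=(1-\chi)h+w'$ and $h_-=\chi h-w'$. Then
\[
Lh_+=(1-\chi)Lh+(Lw-T),\qquad Lh_-=\chi Lh-(Lw-T),
\]
and the estimates follow. Every step commutes with $\Gamma$.
\end{proof}

\subsection{An almost Ricci-flat ALE metric}

\begin{proposition}\label{detach}
There are metrics $\tilde g_i=g_b+k_i$ on $N$ such that
\begin{itemize}
\item[(1)] $k_i\to0$ in $C^6_\beta$;
\item[(2)] $\Ric(\tilde g_i)=O(t^2r^{-\beta-2})$ on $N$;
\item[(3)] $l_i:=\hat g_i-\tilde g_i=O(t^2r^2)$ on $\Omega_{\rho_0/t}$.
\end{itemize}
\end{proposition}

\begin{proof}
The two terms in \eqref{sharp} balance at $r_*=t^{-2/(\tau+2)}$, where both equal $\kappa=r_*^{-\tau}=t^2r_*^2$. Note that $1\ll r_*\ll1/t$. Put $Q=-\frac{t^2\mu_i}{2(m-1)}r^2g_E$, so that $LQ=t^2\mu_ig_E$.

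On $\{r_*\le r\le4r_*\}$ the tensor $h=\hat g_i-g_E-Q$ is $O(\kappa)$. The Einstein equation and \eqref{taylor} give $Lh=O(r_*^{-2}\kappa^2)$. Apply Lemma \ref{laurent} at scale $r_*$. Since $\beta<m-2$ and $\tau<m$, the resulting tensors satisfy
\begin{align*}
h_+&=O(t^2r^2),& Lh_+&=O(t^2r^{-\tau})&&\text{for }r\le4r_*,\\
h_-&=O(r_*^{-2}r^{-\beta}),& Lh_-&=O(t^2r^{-\tau})&&\text{for }r\ge r_* .
\end{align*}
Fix a cutoff $\zeta$ on $N$, supported in the chart $x$ and equal to $1$ for large $r$. Define
\[
\tilde g_i=\begin{cases}\hat g_i-\zeta\,(Q+h_+)&\text{on }\Omega_{4r_*},\\ g_E+h_-&\text{on }\{r\ge r_*\}.\end{cases}
\]
The two formulas agree on the overlap.

(1) On $\Omega_{4r_*}$ we have $k_i=O(r^{-\beta-2})$, and $k_i\to0$ on compact sets. For $r\ge r_*$ we have $k_i=O(r_*^{-2}r^{-\beta})$. Together these give the claim.

(2) On any fixed compact set, $\Ric(\tilde g_i)=O(t^2)$. Where $\zeta=1$ and $r\le4r_*$, both $\hat g_i$ and $\tilde g_i$ are $g_E+O(r^{-\tau})$. So \eqref{taylor} gives
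\[
\Ric(\tilde g_i)=t^2\mu_i(\hat g_i-g_E)-Lh_++O(t^2r^{-\tau})=O(t^2r^{-\tau}).
\]
For $r\ge r_*$ it gives $\Ric(\tilde g_i)=Lh_-+O(r_*^{-4}r^{-2\beta-2})$. This is again $O(t^2r^{-\tau})$, because $r_*^{-4-\beta}=t^2$.

(3) This is clear on $\Omega_{4r_*}$. For $r\ge r_*$, both $\hat g_i-g_E$ and $h_-$ are $O(t^2r^2)$.
\end{proof}

\section{Obstruction in the scaling direction}\label{sec-loj}

This section takes place on the fixed manifold $N$. No integrability is assumed for the deformations of $g_b$.

\begin{proposition}\label{loj}
Suppose $k_i\to0$ in $C^6_\beta$, and put $\epsilon_i=\|\Ric(g_b+k_i)\|_{C^{1,\alpha}_{\beta+2}}$. Then
\[
\int_N\langle G(g_b+k_i),Z\rangle\,dV=o(1)\,\epsilon_i .
\]
\end{proposition}

The integral is essentially the Einstein--Hilbert action of $g_b+k_i$. The proposition holds because an analytic function is much smaller than its gradient near a zero.

\subsection{The renormalized action}

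For small $k\in C^{3,\alpha}_\beta$, write $g=g_b+k$ and set
\[
\cS(k)=\int_N\big(\s_g\,dV_g-\s'(k)\,dV\big),\qquad \s'(k)=\divg(\divg k-d\tr k).
\]
The integrand is a convergent power series in $k$, $\nabla k$ and $\nabla^2k$, with no constant or linear term. It takes values in $C^0_{2\beta+2}$, which embeds in $L^1$ because $2\beta+2>m$. So $\cS$ is real analytic near $0$.

\begin{lemma}
For $h\in C^{3,\alpha}_\beta$,
\begin{align}
d\cS_k(h)&=-\int_N\langle G(g),h\rangle_g\,dV_g,\label{variation}\\
(m-2)\,\cS(k)&=\int_N\langle G(g),\Lie_Xg-2g\rangle_g\,dV_g.\label{pohozaev}
\end{align}
\end{lemma}

\begin{proof}
The variation of $\s_g\,dV_g$ is
\[
\big(-\langle G(g),h\rangle_g+\divg_g(\divg_gh-d\tr_gh)\big)\,dV_g .
\]
Over $\Omega_R$, the divergence term and $\s'(h)\,dV$ integrate to two fluxes. These differ by $O(R^{m-2-2\beta})$, which tends to zero. This proves \eqref{variation}.

The Bianchi identity and its linearization at $g_b$ give
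\begin{align*}
2\divg_g\big(G(g)(X,\cdot)\big)&=\langle G(g),\Lie_Xg-2g\rangle_g-(m-2)\,\s_g,\\
2\divg\big((G'k)(X,\cdot)\big)&=\langle G'k,Z\rangle-(m-2)\,\s'(k).
\end{align*}
Integrate over $\Omega_R$, against $dV_g$ and $dV$ respectively, and subtract. By \eqref{taylor}, the two fluxes again differ by $O(R^{m-2-2\beta})$. By \eqref{green}, the integral of $\langle G'k,Z\rangle$ is $O(R^{-\beta-2})$. Letting $R\to\infty$ proves \eqref{pohozaev}.
\end{proof}

\subsection{Proof of Proposition \ref{loj}}

\textbf{Step 1: Reduction to $Bk_i=0$.} The map
\[
C^{4,\alpha}_{\beta-1}\times C^6_\beta\to C^{2,\alpha}_{\beta+1},\qquad (Y,k)\mapsto B\big((\exp Y)^*(g_b+k)\big),
\]
where $Y$ is a vector field, is $C^1$ near the origin. Its derivative in $Y$ at the origin is $\nabla^*\nabla$, which is invertible by \eqref{iso}. The implicit function theorem gives $Y_i\to0$ such that $k_i'=(\exp Y_i)^*(g_b+k_i)-g_b$ satisfies $Bk_i'=0$.

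We have $k_i'\to0$ in $C^{3,\alpha}_\beta$, and the norm of $\Ric(g_b+k_i')$ is at most $C\epsilon_i$. A change of variables gives
\[
\int_N\langle G(g_b+k_i'),Z\rangle\,dV=\int_N\langle G(g_b+k_i),Z_i\rangle\,dV,
\]
where $Z_i\,dV$ is the push-forward of $Z\,dV$ with indices raised. Since $\sup r^m|Z_i-Z|\to0$, it suffices to estimate the left side.

\medskip\noindent
\textbf{Step 2: Estimating the action.} Let $k\in C^{3,\alpha}_\beta$ be small with $Bk=0$, and put $\epsilon=\|\Ric(g_b+k)\|_{C^{1,\alpha}_{\beta+2}}$. Consider the analytic map
\[
\Psi:C^{3,\alpha}_\beta\to C^{1,\alpha}_{\beta+2},\qquad \Psi(h)=\Ric(g_b+h)+\delta^*Bh,
\]
defined near $0$. Its derivative at $0$ is $P=\frac12\nabla^*\nabla-\mathring R$. The curvature of $g_b$ is $O(r^{-m-2})$, so $\mathring R$ is compact and $P$ is Fredholm by \eqref{iso}.

Let $\pi$ and $\Pi$ be bounded projections onto the kernel and the image of $P$. By the inverse function theorem, $h\mapsto(\pi h,\Pi\Psi(h))$ has an analytic local inverse $\Theta$. The function $F(v)=\cS(\Theta(v,0))$ is analytic on the finite-dimensional space $\ker P$, and $F(0)=0$. The \L ojasiewicz inequality \cite{Lo} provides $q\in(1,2]$ with $|F|\le C|\nabla F|^q$ near $0$.

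Put $v=\pi k$ and $\bar k=\Theta(v,0)$. Since $\|\Psi(k)\|=\epsilon$, we have $\|k-\bar k\|\le C\epsilon$. So the Ricci tensor has norm at most $C\epsilon$ along the segment from $k$ to $\bar k$. By \eqref{variation}, $\|d\cS\|\le C\epsilon$ on this segment. Therefore $|\nabla F(v)|\le C\epsilon$ and $|\cS(k)-F(v)|\le C\epsilon^2$. We conclude that $|\cS(k)|\le C\epsilon^q$.

\medskip\noindent
\textbf{Step 3: Conclusion.} For $g=g_b+k$ we have $\Lie_Xg-2g=Z+\Lie_Xk-2k$. Since $r^{-2\beta-2}$ is integrable, \eqref{pohozaev} gives
\[
\Big|\int_N\langle G(g),Z\rangle\,dV\Big|\le(m-2)|\cS(k)|+C\|k\|\,\epsilon\le C\big(\epsilon^{q-1}+\|k\|\big)\epsilon .
\]
Apply this to $k=k_i'$.\qed

\section{Obstruction for resolution}\label{sec-proof}

\subsection{Proof of Theorem \ref{main}}

Part (1) is in Proposition \ref{neck}. For part (2), write $\hat g_i=g_b+k_i+l_i$ as in Proposition \ref{detach}. Let $0<\rho<\rho_0$ and $\Omega=\Omega_{\rho/t}$. We compute
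\[
I=\int_\Omega\langle G(\hat g_i),Z\rangle\,dV
\]
in two ways. Write $a\sim b$ if $\lim_{\rho\to0}\limsup_{i\to\infty}t_i^{-2}|a-b|=0$.

Both $\hat g_i$ and $\tilde g_i$ are $g_b+O(e_i)$, where $e_i=\|k_i\|_{C^6_\beta}\,r^{-\beta}+t^2r^2$. Since $Z=O(r^{-m})$,
\begin{equation}\label{error}
\int_\Omega t^2e_i|Z|\,dV\le Ct^2\big(\|k_i\|_{C^6_\beta}+\rho^2\big)\sim0 .
\end{equation}

\medskip\noindent
\textbf{Step 1: The volume term.} The Einstein equation reads $G(\hat g_i)=-\frac{m-2}2t^2\mu_i\hat g_i$. By \eqref{error} and \eqref{trace},
\begin{equation}\label{first}
I\sim-\frac{m-2}2\,t^2\mu_i\int_\Omega\tr Z\,dV\sim m(m-2)\,\mu\cV\,t^2 .
\end{equation}

\medskip\noindent
\textbf{Step 2: Reduction to the boundary.} Since $l_i=O(t^2r^2)$, estimate \eqref{taylor} gives
\[
G(\hat g_i)=G(\tilde g_i)+G'l_i+O(t^2e_i).
\]
By Propositions \ref{detach} and \ref{loj}, the integral of $\langle G(\tilde g_i),Z\rangle$ over $N$ is $o(t^2)$. Its integral over $N\setminus\Omega$ is at most $Ct^2(t/\rho)^{\beta+2}$ in absolute value. Together with \eqref{error}, this shows that $I\sim\int_\Omega\langle G'l_i,Z\rangle\,dV$.

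In geodesic coordinates at $p$,
\begin{equation}\label{H}
g_0=g_E+H(y)+O(|y|^3),\qquad H_{ab}(y)=-\tfrac13R_{acbd}(0)\,y^cy^d .
\end{equation}
Use the variable $y=tx$ near $|y|=\rho$. The components of $\hat g_i$ converge in $C^1$ to those of $g_0$, by Definition \ref{matched}(b). The components of $\tilde g_i$ converge to those of $g_E$. Hence $l_i=t^2H(x)+O(\rho^3)$ along $\partial\Omega$ for large $i$. In \eqref{green}, with $R=\rho/t$, the remainder $O(\rho^3)$ contributes $O(\rho t^2)$, and the error term is $O(t^3/\rho)$. As $\partial_rH=\frac2rH$, we obtain
\[
I\sim\frac{m(m+2)}2\,t^2\int_{S^{m-1}/\Gamma}\langle H,K\rangle\,dA .
\]

\medskip\noindent
\textbf{Step 3: The curvature term.} Insert \eqref{K}, \eqref{H} and the fourth moments
\[
\int_{S^{m-1}}x^ax^bx^cx^d\,dA=\frac{\omega_{m-1}}{m(m+2)}(\delta_{ab}\delta_{cd}+\delta_{ac}\delta_{bd}+\delta_{ad}\delta_{bc}).
\]
All traces of $W^\infty$ vanish, so only the Weyl part of $R_{acbd}(0)$ contributes. The result is
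\begin{equation}\label{second}
I\sim-\frac{\omega_{m-1}}{6|\Gamma|}\,W_{acbd}(0)\big(W^\infty_{acbd}+W^\infty_{adbc}\big)\,t^2 .
\end{equation}
Comparing \eqref{first} with \eqref{second} proves \eqref{obstruction}.\qed

\subsection{Explicit examples}

\subsubsection{Orbifolds of constant curvature}

\begin{proof}[Proof of Corollary \ref{sphere}]
We argue as in \cite{Oz3,Yao}. A resolution sequence would have a nonflat blow-up limit with asymptotic volume ratio $\frac12$. A singular point of this limit would have density at most $\frac12$. Bishop--Gromov would then make the limit a flat cone. So the limit is smooth, and $\cV<0$. Since $W(0)=0$ and $\mu\ne0$, this contradicts \eqref{obstruction}.
\end{proof}

\subsubsection{Nodal quintics and unmatched coordinates}\label{counter}

Let $M_0\subset\mathbb{CP}^3$ be a quintic surface with a single node $p$, so that $\Gamma=\{\pm1\}$. Its canonical bundle is ample, so it carries an orbifold K\"ahler--Einstein metric with $\mu<0$ \cite{Ko}. In particular it has no nonzero holomorphic vector fields.

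A general pencil of quintics through $M_0$ is a nondegenerate smoothing in the sense of Biquard and Rollin. By \cite[Theorem A and the discussion following it]{BR}, the K\"ahler--Einstein metrics of the smooth fibres converge to the orbifold metric, and a smooth Ricci-flat ALE space bubbles off at $p$. The energy is bounded by the Gauss--Bonnet formula. So the hypotheses of \cite[Theorem 1.2]{Yao} hold, and $\mu\cV>0$.

Suppose that \eqref{obstruction} held for all geodesic coordinates at $p$, with $x$ fixed. Average it over the rotations of $y$ by $\mathrm O(4)$. The second term averages to zero, because no nonzero Weyl tensor is $\mathrm O(4)$-invariant. This gives $\mu\cV=0$, a contradiction. Hence the matching condition in Theorem \ref{main}(2) cannot be dropped.

\end{document}
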